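\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Finite-amplitude bright solitons in the full extended hydrodynamics
of a dipolar BEC with quantum fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Plane solitons are studied in the four-equation hydrodynamic model of a dipolar Bose-Einstein condensate with quantum fluctuations.
A bright soliton was found earlier from a simplified form of this model, which was justified only at small amplitude.
Here no term is dropped and the amplitude is not assumed small.
We prove that the soliton exists in the full model and that its existence domain is a single interval of the fluctuation parameter.
In the strongly dipolar limit the Sagdeev potential is obtained in closed form.
The peak concentration can exceed $2.5$ times the background, and the family ends in a flat-top wave.
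We also prove that this soliton always lies on a linearly unstable background.
A second family of bright solitons, absent from the simplified equations, is found on stable backgrounds.
A stable condensate carries bright solitons if and only if the short-range fluctuation constant is positive.
\end{abstract}

\maketitle

Quantum fluctuations stabilize droplets in dipolar Bose-Einstein condensates (BECs) \cite{Kadau}, \cite{Ferrier}.
They are usually described by adding the Lee-Huang-Yang term to the Gross-Pitaevskii equation \cite{LHY}, \cite{Lima}.
Solitons of that equation remain under active study \cite{Schubert}, \cite{Kouts}.

Andreev proposed a different description, in which the continuity and Euler equations are joined by evolution equations
for the pressure tensor and for its flux \cite{A2005}, \cite{A2007}.
It was later extended to nonzero temperatures \cite{A2101}.
A similar hierarchy had been derived for quantum plasmas by Haas \textit{et al.}, who computed its periodic travelling waves numerically \cite{Haas}.

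A repulsive condensate normally supports dark solitons.
Humps on a nonzero background are known to appear with a nonlocal short-range interaction \cite{A1105}, \cite{ALP}
or with a cubic-quintic nonlinearity \cite{Crosta}.
In Ref. \cite{Source}, Andreev found such a bright soliton in the extended hydrodynamics, sustained by the dipolar part of the fluctuations.
That work is the closest to ours.
It omits the Bohm potential and all nonlinear kinematic terms of the two tensor equations,
and its estimate of the omitted terms restricts the solution to small amplitudes.
As far as we know, solitons of the full equations have not been obtained.

In this paper the Sagdeev method \cite{Sagdeev}, which Ref. \cite{Source} applied to the simplified equations, is carried out for the full ones.
The results are stated in the main text and proved in the Supplementary materials.

The model \cite{A2005}, \cite{Source} governs the concentration $n$, the velocity $\mathbf v$,
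and the fluctuation parts $T^{ij}$ and $Q^{ijk}$ of the pressure and of its flux.
Without an external potential it reads
\begin{gather}
\partial_t n+\nabla\cdot(n\mathbf v)=0, \label{cont}\\
mn(\partial_t+\mathbf v\cdot\nabla)v^i+\partial_jT^{ij}
=n\,\partial_i\Big(\frac{\hbar^2}{2m}\frac{\triangle\sqrt n}{\sqrt n}-gn-\Phi\Big), \label{euler}\\
\partial_tT^{ij}+\partial_k(v^kT^{ij}+Q^{ijk})+T^{ik}\partial_kv^j+T^{jk}\partial_kv^i=0, \label{Teq}\\
\partial_tQ^{ijk}+\partial_l(v^lQ^{ijk})
+\sum_{\rm cyc}\Big(Q^{ijl}\partial_lv^k-\frac{T^{ij}\partial_lT^{kl}}{mn}
-\frac{\hbar^2g_2}{4m^2}\delta^{ij}n\,\partial_kn\Big)
=\frac{\hbar^2n}{4m^2}\partial_i\partial_j\partial_k\Phi . \label{Qeq}
\end{gather}
The sum runs over the cyclic permutations of $i,j,k$.
Here $m$ is the atomic mass, $g$ is the Gross-Pitaevskii constant, and $g_2$ is the constant of the short-range fluctuations.
Dipoles of moment $\mu$ aligned with the unit vector $\mathbf e$ create the potential $\Phi$, with
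$\triangle\Phi=4\pi\mu^2[(\mathbf e\cdot\nabla)^2n-\triangle n]$.

Let a plane wave move along $x$ with velocity $u>0$, at an angle $\theta$ to $\mathbf e$, through the state $n=n_0$, $\mathbf v=0$, $T^{ij}=Q^{ijk}=0$.
Then $\Phi=-g_d(n-n_0)$ with $g_d=4\pi\mu^2\sin^2\theta$.
Reference \cite{Source} treats $\theta=\pi/2$.
We assume $g>g_d$ and $g_2\ge0$; negative $g_2$ makes long waves unstable.
Define
\begin{equation}
c_0^2=\frac{(g-g_d)n_0}{m},\quad c_d^2=\frac{g_dn_0}{m},\quad B=\frac{3\hbar^2g_2n_0}{4m^3},\qquad
a=\frac{c_0^2}{u^2},\quad \lambda=\frac{c_d^2}{u^2},\quad b=\frac{B}{u^4},
\end{equation}
and use the variables
\begin{equation}
\xi=\frac{2mu}{\hbar}(x-ut),\quad N=\frac n{n_0},\quad \tau=\frac1N,\quad
P=\frac{T^{xx}}{mn_0u^2},\quad q=\frac{Q^{xxx}}{mn_0u^3}.
\end{equation}
A prime denotes $d/d\xi$ and a subscript $N$ denotes $d/dN$.
In these variables the solution of Ref. \cite{Source} is
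\begin{equation}\label{old}
\lambda N'^2=(N-1)^2(b+\tau-a).
\end{equation}
It gives a bright soliton whenever $a-1<b<a$, with the peak value $N_*=1/(a-b)$.
The neglect of the Bohm potential there corresponds to $\lambda\gg1$.

In the full equations the coefficient of the highest derivative is
\begin{equation}
D=\lambda-\tau^3-3\tau^2P .
\end{equation}
Throughout, a \textit{bright soliton} is a smooth longitudinal travelling wave with $N>1$
which tends to the uniform state, together with its derivatives, as $\xi\to\pm\infty$,
and along which $D$ stays away from zero.
In particular $\lambda\ne1$.

\medskip
\textit{Result 1: the exact Sagdeev potential.}
Let $P(N)$ and $I(N)$ solve
\begin{equation}\label{ivp}
DP_N=b+\lambda(1+2a-3aN)-(2\lambda\tau+7\tau^4)P-(2\lambda-8\tau^3)I,\qquad
I_N=\tau^2P,
\end{equation}
with $P(1)=I(1)=0$, for as long as $D\neq0$. Put
\begin{equation}\label{W}
W=N^2(I-F),\qquad F=\tfrac12(1-\tau)^2(1-aN).
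\end{equation}
A bright soliton exists if and only if $W>0$ on an interval $(1,N_*)$ and $N_*$ is a simple zero of $W$.
Its profile is even, unique up to translation, and given by
\begin{equation}\label{sag}
\tfrac12N'^2=W(N),\qquad v^x=u(1-\tau),\qquad q=\tau P-2I .
\end{equation}
\medskip

Thus $-W$ is the Sagdeev potential. Its curvature at the background is fixed by
\begin{equation}\label{kappa}
W_{NN}(1)=\kappa^2=\frac{1-a+b}{\lambda-1}.
\end{equation}
An important role is played by the positive root of $a^2+a=3$,
\begin{equation}
a_c=\tfrac12(\sqrt{13}-1)\approx1.303 .
\end{equation}
Near any parameter point with $b=a-1$, $a\neq a_c$, $\lambda\ne1$, a solitary wave exists when $\kappa^2>0$, and its extremum is
\begin{equation}\label{small}
N_*-1=\frac{1-a+b}{3-a-a^2}\,[1+o(1)] .
\end{equation}
Equation (\ref{old}) gives the same expression with the denominator replaced by $1$.
So for $g_2>0$ the omitted terms matter even at small amplitude, and they can reverse the sign of the wave.

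The next result holds at every amplitude and for every $\lambda>1$.

\medskip
\textit{Result 2: the existence domain for $u<c_d$.}
Let $\lambda>1$ and $b\ge0$.
If $a\ge a_c$, there is no bright soliton.
If $a<a_c$, there is a threshold $b_*(a,\lambda)\in(a-1,a]$ such that a bright soliton exists if and only if
\begin{equation}\label{window}
a-1<b<b_*(a,\lambda).
\end{equation}
The peak value $N_*$ increases strictly with $b$.
\medskip

In the regime $\lambda\gg1$ the potential and the threshold become explicit. Define
\begin{equation}\label{H}
H(N)=\frac{\tau-2\tau^2+3\tau^3}{2}+a\,(4\tau-2\tau^2-3L)+\frac{a^2}{2}(N+2-3L),\qquad
L=\frac{2(N\ln N-N+1)}{(N-1)^2},
\end{equation}
and $b_\infty(a)=-\min_{N\ge1}H(N)$.

\medskip
\textit{Result 3: the strongly dipolar limit.}
Fix $a<a_c$ and $b\ge0$ with $b>a-1$, and let $\lambda\to\infty$.
Uniformly on bounded intervals of $N\ge1$,
\begin{equation}\label{new}
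2\lambda W=(N-1)^2\,[\,b+H(N)+O(1/\lambda)\,].
\end{equation}
If $b<b_\infty$, the bright soliton exists for all large $\lambda$, and $N_*$ is within $O(1/\lambda)$ of the first zero of $b+H$.
If $b>b_\infty$, there is no bright soliton for large $\lambda$.
\medskip

The function $H$ replaces $\tau-a$ in Eq. (\ref{old}), and this changes the behavior at large amplitude.
Equation (\ref{old}) allows arbitrarily high peaks and arbitrarily large $u/c_0$.
In the limiting family (\ref{new}) both are bounded.
At $b=b_\infty$ the zero of $b+H$ is multiple, so as $b$ rises to $b_\infty$ the profile develops a plateau of diverging width.

Large amplitudes do occur. For $g_2=0$ and $u=2c_0$, Eq. (\ref{H}) gives $H(5/2)\approx0.0036$ and $H(3)\approx-0.0015$.
Hence for large $\lambda$ the full equations have a soliton whose peak lies between $2.5\,n_0$ and $3n_0$.
Equation (\ref{old}) would give $4n_0$.

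We now turn to the background.
Linear waves with wave number $k$ and phase velocity $c$ along $x$ satisfy
\begin{equation}\label{disp}
c^4-(c_0^2+K)c^2+B+c_d^2K=0,\qquad K=\frac{\hbar^2k^2}{4m^2}.
\end{equation}
A relation of this form, with its two branches and its instabilities, was found in Ref. \cite{A2005}.
The two sound velocities are given by $c_\pm^2=\frac12\big(c_0^2\pm\sqrt{c_0^4-4B}\big)$.
We call the background stable along $x$ if $c$ is real for all $k$. This holds exactly when
\begin{equation}\label{stable}
4B\le c_0^4\qquad\text{and}\qquad c_d\le c_+ .
\end{equation}

\medskip
\textit{Result 4: solitons on a stable background.}
If (\ref{stable}) holds, every bright soliton has
\begin{equation}
g_2>0,\qquad u>c_d,\qquad c_-\le u\le c_+,\qquad N_*<2 .
\end{equation}
Conversely, let $0<4B<c_0^4$.
If $c_d<c_-$, bright solitons exist for all $u$ slightly above $c_-$.
If $c_d<c_+$ and $B>(\sqrt{13}-2)c_0^4/9$, they exist for all $u$ slightly below $c_+$.
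The background is stable in both cases.
\medskip

The solitons of Result 2 have $u<c_d$, so all of them lie on an unstable background.
The family with $u>c_d$ is new.
It has $b\le a-1$, where Eq. (\ref{old}) has no soliton.

Suppose that the condensate is stable in every direction, with $g>4\pi\mu^2>0$.
Along the dipoles $c_d=0$, and $c_0$ is strictly larger than across them, so $4B<c_0^4$ in that direction.
Result 4 then shows that \textit{such a condensate carries a bright soliton in some direction if and only if $g_2>0$}.

When the short-range fluctuations are weak, the velocity range of the slow solitons can be found explicitly.

\medskip
\textit{Result 5: weak short-range fluctuations.}
Write $B=c_s^2c_0^2$. Fix $c_d$, $c_s>c_d$ and $u>c_d$, and let $c_0\to\infty$, so that the background is stable.
For all large $c_0$ a bright soliton exists if
\begin{equation}\label{slow}
c_s^2<u^2<\tfrac13(4c_s^2-c_d^2),
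\end{equation}
and none exists if $u^2$ is outside the closure of this interval.
Its amplitude is
\begin{equation}\label{slowamp}
N_*-1=\frac{u^2-c_d^2}{c_0^2}\,\frac{s_*(1-\frac32s_*)}{\sigma}\,[1+o(1)],\qquad
\sigma=\frac{c_s^2-c_d^2}{u^2-c_d^2},\qquad
s_*=\tfrac29\Big[3-2\sigma-\sqrt{\sigma(4\sigma-3)}\Big].
\end{equation}
\medskip

To summarize, the bright soliton of Ref. \cite{Source} survives in the full model and reaches large amplitudes,
but on a smaller domain than the simplified equations predict and only on an unstable background.
Bright solitons on a stable background form a separate family and require the short-range fluctuations.

These are statements about the model (\ref{cont})--(\ref{Qeq}), whose microscopic accuracy is not examined here.
Waves passing through $D=0$ are not classified.
The dynamical stability of the new solitons themselves, as distinct from that of their background, remains open.

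\newpage

\section{Supplementary materials}

\subsection{Reduction of the full equations for a travelling wave}

The continuity equation gives $v^x=u(1-\tau)$, so that $\partial_t+v^x\partial_x=-u\tau\partial_x$.
The Bohm force equals $(\hbar^2/4m)\,\partial_x(n\,\partial_x^2\ln n)$.
Hence the Euler equation integrates to
\begin{equation}\label{e1}
N(\ln N)''=P-f,\qquad f=1-\tau-\tfrac12a(N^2-1).
\end{equation}
The $xx$ component of (\ref{Teq}) and the $xxx$ component of (\ref{Qeq}) become
\begin{gather}
q'=\tau P'+3P\tau', \label{e2}\\
\tau q'+4q\tau'+3\tau PP'+bNN'-\lambda NN'''=0. \label{e3}
\end{gather}

Define $I$ by $q=\tau P-2I$. Then (\ref{e2}) is equivalent to $I'=\tau^2PN'$.
Since $F_N=\tau^2f$, multiplying (\ref{e1}) by $\tau^2N'$ and integrating gives $\frac12(N'/N)^2=I-F$.
This is the first relation in (\ref{sag}).
Equation (\ref{e1}) now reads $N''=2N(I-F)+P-f$.
We differentiate it and use $2F+2\tau f+f_N=1+2a-3aN$:
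\begin{equation}
N'''=P'+(2\tau P+2I-1-2a+3aN)N' .
\end{equation}
On the other hand, eliminating $q$ from (\ref{e3}) gives
\begin{equation}
\lambda N'''=(\tau^3+3\tau^2P)P'+(b-7\tau^4P+8\tau^3I)N' .
\end{equation}
Together these relations say that $DP'$ equals $N'$ times the right-hand side of the first equation in (\ref{ivp}).

Therefore the point $(N,P,I)$ moves along one integral curve of (\ref{ivp}).
The system is analytic near $(1,0,0)$ and has two independent local first integrals there.
Both are constant along the wave, so the limit $\xi\to-\infty$ selects the curve through $(1,0,0)$.
On this curve $N''=W_N$, $W(1)=W_N(1)=0$, and
\begin{align}
W_{NN}&=P_N+2\tau P+2I-1-2a+3aN, \label{w1}\\
\lambda W_{NN}&=b+(\tau^3+3\tau^2P)P_N-7\tau^4P+8\tau^3I. \label{w2}
\end{align}
Setting $N=1$ gives (\ref{kappa}).

A multiple zero of $W$ is an equilibrium of $N''=W_N$ and cannot be reached at finite $\xi$.
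So a bright soliton has $W>0$ on $(1,N_*)$ and a simple zero at its maximum $N_*$.
Conversely, under these conditions the solution with $N(0)=N_*$, $N'(0)=0$ is even and tends to $1$.
Reversing the steps above recovers (\ref{e1})--(\ref{e3}).

The transverse components of (\ref{Teq}) and (\ref{Qeq}) must also be satisfied.
Put $T^{yy}=T^{zz}=mn_0u^2N\rho$ and $Q^{xyy}=Q^{xzz}=mn_0u^3\rho$, and set all components odd in $y$ or $z$ to zero.
The only remaining equation is $(\tau^2\rho)_N=-b/3-\tau\rho P_N$.
It is linear, so its solution with $\rho(1)=0$ exists on $[1,N_*]$.
Thus the wave solves the three-dimensional equations, and Result 1 follows.

We shall use one more form of (\ref{w2}). Let
\begin{equation}
X=W_N-\tau W=N(\tau W)_N .
\end{equation}
From (\ref{W}),
\begin{equation}\label{sub}
I=F+\tau^2W,\quad P=f+X-\tau W,\quad P_N=f_N+W_{NN}-2\tau X,\quad X_N=W_{NN}-\tau X .
\end{equation}
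Substitution in (\ref{w2}) gives
\begin{equation}\label{master}
DW_{NN}=b+R+(12\tau^5+3a\tau^2)W-(6\tau^4+3a\tau+6\tau^3P)X ,
\end{equation}
where $R=(\tau^3+3\tau^2f)f_N-7\tau^4f+8\tau^3F$, that is,
\begin{equation}\label{R}
R=\tau^3(3\tau-2)^2-a\tau(3-8\tau^2+6\tau^3)+\tfrac32a^2(N-\tau).
\end{equation}
In particular $R(1)=1-a$ and $R_N(1)=3(a^2+a-3)$.

The function $2W/(N-1)^2$ is analytic in $N$ and in the parameters, and equals $\kappa^2$ at $N=1$.
When $\kappa=0$, Eq. (\ref{master}) shows that its slope at $N=1$ is $(a^2+a-3)/(\lambda-1)$.
For $a\ne a_c$ the implicit function theorem gives a simple zero close to $N=1$, located as in (\ref{small}).

\subsection{Properties of the function $R$}

We need three facts about $R$ on $N\ge1$.

(R1) $R\ge-a$.

(R2) If $a\ge a_c$, then $R$ is increasing.

(R3) If $b\ge0$, the set where $b+R<0$ is an interval, possibly empty.

The first follows from (\ref{R}) and the identity
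$$1-\tau(3-8\tau^2+6\tau^3)=(1-\tau)\big[(1-2\tau)^2+2\tau(1-3\tau+3\tau^2)\big]\ge0 .$$

For the other two, put $r=N^6R_N/3$. Then
\begin{align*}
r&=(2N-3)(5-2N)+aN(N-2)(N^2+2N-4)+\tfrac12a^2N^4(N^2+1),\\
r_N&=8(2-N)+4a(N^3-4N+2)+a^2(3N^5+2N^3).
\end{align*}
On $[1,7/4]$ we have $N^3-4N+2>-1.1$, so $r_N>2-4.4a+5a^2>0$.
On $[7/4,2]$ each term of $r_N$ is nonnegative.
Thus $r$ increases on $[1,2]$.
If $a\ge a_c$, then $r(1)\ge0$, and for $N\ge2$ the last term of $r$ exceeds $4N^2>(2N-3)(2N-5)$.
This proves (R2).

For any $a>0$, $r$ is positive on $[2,5/2]$.
So on $[1,5/2]$ the derivative $R_N$ changes sign at most once, from minus to plus.
For $N\ge5/2$ put $z=aN^2$. Then
$$(N^4R)_N=4-9\tau^2-(9-8\tau^2)z+\tfrac12(15-9\tau^2)z^2 .$$
At fixed $z$ this expression is affine in $\tau^2\in[0,4/25]$.
Its end values are $4-9z+7.5z^2$ and $2.56-7.72z+6.78z^2$, and both have negative discriminant.
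Hence $N^4(b+R)$ increases for $N\ge5/2$, which proves (R3).

\subsection{Derivation of the existence domain}

In this subsection $\lambda>1$, and $b$ may have either sign unless stated otherwise.
Solutions of (\ref{ivp}) are considered on intervals starting at $N=1$ on which $D>0$ and $W\ge0$.

\textit{Step 1: necessary conditions.}
At a point where $X=0$, Eqs. (\ref{sub}) and (\ref{master}) give
\begin{equation}\label{barrier}
DX_N=b+R+(12\tau^5+3a\tau^2)W .
\end{equation}
So, while $W>0$, the function $X$ can fall to zero only at a point where $b+R<0$.

Suppose that $W>0$ just to the right of $1$.
Then $\kappa^2\ge0$, that is, $b+R(1)\ge0$.
By analyticity $X>0$ just to the right of $1$.
If $W$ later vanishes, then $X=N(\tau W)_N$ must vanish earlier, so $b+R<0$ somewhere before the zero of $W$.
By (R1) and (R2) this forces $b<a$ and $a<a_c$.
The case $\kappa=0$ is then impossible, since it gives $W_{NNN}(1)=R_N(1)/(\lambda-1)<0$.
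Thus a zero of $W$ requires
\begin{equation}\label{nec}
a<a_c,\qquad a-1<b<a .
\end{equation}

\textit{Step 2: bounds on the slope of the pressure.}
Assume (\ref{nec}) and put $\Theta=N^2P_N$. We prove two statements:

(i) $\Theta<3$ wherever $\lambda N^3\ge4$;

(ii) if $W$ returns to zero, then $\Theta<5$ up to that zero.

Equation (\ref{w1}) gives $W_{NNN}=\tau^2\Theta_N+3a$. Differentiating (\ref{w2}) then yields
\begin{equation}\label{theta}
\tfrac13DN^4\Theta_N=\Theta(\Theta-4)-4NP(\Theta-3)-8N^2I-a\lambda N^6 .
\end{equation}
Also $\Theta(1)=1-a+\kappa^2<1+1/(\lambda-1)$.

Since $W\ge0$, we have $-8N^2I\le-8N^2F\le4aN(N-1)^2\le aN^5/4$.
So $\Theta_N<0$ wherever $\Theta=3$, and the set $\{\Theta\ge3\}$ is empty or an interval starting at $N=1$.
In the second case $\lambda<3/2$, and on this interval $P\ge3(1-\tau)$ and $I\ge0$.
The condition $D>0$ then requires $\tau^2(9-8\tau)<3/2$, which fails at $\tau=7/8$.
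So the interval lies in $N<8/7$, where $\lambda N^3<4$. This proves (i).

On that interval (\ref{theta}) is also negative at $\Theta=4$.
So $\{\Theta\ge4\}$ is empty or an interval starting at $N=1$.
In the second case $\lambda<4/3$ and $P\ge4(1-\tau)$ on it.
Now $D>0$ requires $\tau^2(12-11\tau)<4/3$, which fails at $\tau=0.95$.
Hence $\tau>0.95$ on this interval, and $D>0$ gives $P<0.176$.
Using $a<4/3$ we obtain
$$NP<0.19,\qquad N^2I<0.01,\qquad a\lambda N^6<2.5 .$$
For $\Theta\ge5$ the right-hand side of (\ref{theta}) is therefore at least $5-1.52-0.08-2.5>0$.
So if $\Theta\ge5$ at some point, it stays so afterwards, and $\Theta\ge4$ holds throughout.
Then $P\ge4(1-\tau)>f$ and $I>F$ for all $N>1$, and $W$ cannot return to zero. This proves (ii).

\textit{Step 3: comparison of two solutions.}
Fix $a$ and $\lambda$, and let $a-1<b<\tilde b$.
Tildes mark the solution with parameter $\tilde b$.
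Suppose that $\tilde W$ has a first zero $\tilde N_*>1$, with $\tilde D>0$ on $[1,\tilde N_*]$.
We show that $W$ has a first zero $N_*<\tilde N_*$, with $D>0$ on $[1,N_*]$.

By Step 1 both parameter sets satisfy (\ref{nec}).
Let $(1,N_e)\subset(1,\tilde N_*)$ be the largest interval on which the solution with parameter $b$ exists and has $D>0$, $W>0$.
Put $p=\tilde P-P$, $w=\tilde W-W$ and $\chi=\tilde X-X$.
All three are positive just to the right of $1$, because $p_N(1)=w_{NN}(1)=(\tilde b-b)/(\lambda-1)$.

First we bound $D$ from below.
At a first zero of $p$ in the region $\lambda N^3\le4$, we would have $\tilde I>I$ and $\tilde D=D$. Equation (\ref{ivp}) would give
$$Dp_N=\tilde b-b+(8\tau^3-2\lambda)(\tilde I-I)>0,$$
which is impossible. So $D\ge\tilde D$ in that region.
In the region $\lambda N^3\ge4$, statement (i) gives
$$(N^2D)_N=\tau^2(2\lambda N^3+1-3\Theta)>0 .$$
Thus $D$ is bounded below by a positive constant on $(1,N_e)$.
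The derivatives in (\ref{ivp}) then grow at most linearly in $(P,I)$, so the solution extends to $N_e$ with $D>0$.

Next suppose that $\chi$ has a first zero in $(1,N_e]$.
There $w>0$, and (\ref{sub}) gives $p=-\tau w$ and $p_N=w_{NN}=\chi_N$.
Subtracting the two copies of (\ref{w2}) and using (ii), we find
$$D\chi_N=\tilde b-b+3(5-\tilde\Theta)\tau^5w>0,$$
which is again impossible.
So $\chi>0$ and $w>0$ on $(1,N_e]$.
If $N_e=\tilde N_*$, this would give $W(N_e)<0$.
Therefore $N_e<\tilde N_*$, and by maximality $W(N_e)=0$. Thus $N_*=N_e$.

\textit{Step 4: the zero is simple if $b\ge0$.}
Otherwise $X(N_*)=0$ and $W_{NN}(N_*)\ge0$, so $b+R(N_*)\ge0$ by (\ref{master}).
By Step 1, $b+R<0$ somewhere before $N_*$.
Property (R3) then gives $\tilde b+R>0$ for all $N\ge N_*$.
But $\tilde X(N_*)=\chi(N_*)>0$, so by (\ref{barrier}) $\tilde X$ stays positive beyond $N_*$.
This contradicts $\tilde W(\tilde N_*)=0$.

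\textit{Step 5: conclusion.}
Let $a<a_c$, and let $b_*$ be the supremum of the real values of $b$ for which a bright soliton exists.
Equation (\ref{small}) gives $b_*>a-1$, and (\ref{nec}) gives $b_*\le a$.
The set of these values is open, because $\kappa^2>0$, $D>0$ and a simple zero all persist under small changes of $b$.
So $b_*$ is not attained.
Steps 3 and 4 give a soliton for each $b\ge0$ in the interval (\ref{window}), and show that $N_*$ increases strictly with $b$.
This proves Result 2.

\subsection{Justification of the closed-form potential}

By (\ref{sub}), Eq. (\ref{master}) is a closed second-order equation for $W$.
Written for $\lambda W$, it is analytic in $1/\lambda$ at $1/\lambda=0$.
So on bounded intervals $\lambda W=S+O(1/\lambda)$, together with two derivatives, where
\begin{equation}
S_{NN}=b+R,\qquad S(1)=S_N(1)=0 .
\end{equation}
Integrating (\ref{R}) twice gives
\begin{align*}
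S={}&\tfrac12b(N-1)^2+\tfrac14(N-4+8\tau-8\tau^2+3\tau^3)+a(2N-5+4\tau-\tau^2)\\
&+\tfrac14a^2(N^3-3N+2)-\big(3a+\tfrac32a^2\big)(N\ln N-N+1),
\end{align*}
which equals $\frac12(N-1)^2(b+H)$. This proves (\ref{new}).

Let $b<b_\infty$, so that $S$ takes negative values.
By (R3), $S$ is first convex, then concave, then convex.
Hence it first increases, then decreases, then increases.
It is negative on a single interval, and its first zero is simple.
This zero persists for large $\lambda$, while $D/\lambda\to1$.
Result 1 gives the soliton.
In the example of the main text the negative interval contains $3$ but not $5/2$, which locates the peak.

Let $b>b_\infty$, so that $b+H$ has a positive minimum.
Since $S\sim a^2N^3/4$, there is a point $N_1$ with $(\tau S)_N>0$ at $N_1$ and $b+R>0$ on $[N_1,\infty)$.
For large $\lambda$ we then have $W>0$ on $(1,N_1]$ and $X(N_1)>0$.
By (\ref{barrier}), $W$ has no zero beyond $N_1$ either.
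This completes the proof of Result 3.

Finally write $H=H_0+aH_1+a^2H_2$. Here $H_0>0$, and $H_1\to0$, $H_0H_2\to1/4$ as $N\to\infty$.
So beyond some fixed value of $N$ the discriminant in $a$ is negative, and $H>0$ for every $a$.
Below that value $H>0$ for all small $a$.
This gives the bounds on the peak and on $u/c_0$ stated for the limiting family.

\subsection{Solitons on a stable background}

Linearization of (\ref{cont})--(\ref{Qeq}) gives (\ref{disp}).
For $B\ge0$ the two roots $c^2$ have positive sum and nonnegative product.
So stability means that the discriminant
$$(c_0^2+K)^2-4B-4c_d^2K=(K+c_0^2-2c_d^2)^2-4(c_d^2-c_+^2)(c_d^2-c_-^2)$$
is nonnegative for all $K\ge0$.
At $K=0$ this requires $4B\le c_0^4$, which we now assume.
If $c_d^2\le c_0^2/2$, the discriminant increases with $K$.
If $c_0^2/2\le c_d^2\le c_+^2$, it is a sum of two nonnegative terms.
If $c_d>c_+$, it is negative at $K=2c_d^2-c_0^2>0$.
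This proves (\ref{stable}).

Consider a bright soliton on a stable background. We use the identity
\begin{equation}\label{fact}
1-a+b=(u^2-c_+^2)(u^2-c_-^2)/u^4 .
\end{equation}
If $\lambda>1$, then (\ref{nec}) gives $a<2$, so $u>c_-$.
It also gives $1-a+b>0$, so $u>c_+$.
Then $c_d>u>c_+$, contrary to (\ref{stable}).
Hence $\lambda<1$.
Now $\kappa^2\ge0$ means $1-a+b\le0$, so $c_-\le u\le c_+$ and $a\ge1$.

Along the soliton $D<0$, which implies $P>-\tau/3$. Therefore
\begin{equation}\label{IF}
I_N>-\tfrac13\tau^3,\qquad I>-\tfrac16(1-\tau^2),\qquad F\le-\tfrac12(1-\tau)^2(N-1).
\end{equation}
At the peak $I=F$. So $3(N_*-1)^2<N_*+1$, that is, $N_*<2$.

Suppose that $b=0$.
If $\lambda=0$, then $P\equiv I\equiv0$ and $I>F$ for all $N>1$, so there is no peak.
If $0<\lambda<1$, Eq. (\ref{ivp}) reads
$$|D|P_N=\lambda(3aN-1-2a)+2\lambda(\tau P+I)+\tau^3(7\tau P-8I).$$
Here $P_N>0$ just to the right of $1$: for $a>1$ we have $P_N(1)>0$, and for $a=1$ we have $P_N(1)=0$ and $P_{NN}(1)=3\lambda/(1-\lambda)$.
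While $P$ increases, $0<I\le(1-\tau)P$, so $7\tau P-8I\ge(15\tau-8)P$.
Thus $P$ keeps increasing up to $N=15/8$, and $I>0>F$ in that range.
For $N\ge15/8$, Eq. (\ref{IF}) gives $I>-\frac16(8/15)^2>-0.05$ and $F<-0.09$.
Again there is no peak. Hence $g_2>0$.

For the converse, take $u\in(c_-,c_+)$ close to a sound velocity which exceeds $c_d$.
Then $\lambda<1$ and $1-a+b<0$, so $\kappa^2>0$.
By (\ref{small}) the solitary wave is bright if $a>a_c$ at that sound velocity.
At $c_-$ this always holds, since $a>2$ there.
At $c_+$ we have $1<a<2$ and $B/c_0^4=(a-1)/a^2$.
This expression increases on $(1,2)$ and equals $(\sqrt{13}-2)/9$ at $a_c$.
Result 4 is proved.

For Result 5, note that $a\to\infty$ while $\lambda<1$ and $b/a=\lambda+(1-\lambda)\sigma$ stay fixed, with $\sigma>0$.
Put $N=1+\eta/a$ and $I=J/a$.
Equations (\ref{ivp}) and (\ref{W}) are then analytic in $1/a$, and at $1/a=0$ they become
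$$(1-\lambda+3P)\frac{dP}{d\eta}=-(1-\lambda)\sigma,\qquad \frac{dJ}{d\eta}=P,\qquad aW=J+\tfrac12\eta^2 .$$
Take $s=-P/(1-\lambda)$ as the independent variable.
Since $\sigma\ne0$, the system in this variable is regular even where $D=0$.
Its solution therefore depends analytically on $1/a$ for bounded $s$. The limit is
$$\eta=\frac{1-\lambda}{\sigma}\,s\big(1-\tfrac32s\big),\qquad D=-(1-\lambda)(1-3s),\qquad
aW=\frac{(1-\lambda)^2s^2}{2\sigma^2}\Big[\tfrac94s^2-(3-2\sigma)s+1-\sigma\Big].$$

The bracket has discriminant $\sigma(4\sigma-3)$. It equals $1-\sigma$ at $s=0$ and $(3-4\sigma)/12$ at $s=1/3$.
There are three cases.

If $\sigma>1$, then $W<0$ near $N=1$, and there is no soliton.

If $3/4<\sigma<1$, then $W$ has a simple first zero $s_*<1/3$, reached while $D<0$, and the soliton exists.

If $0<\sigma<3/4$, then $D$ has a simple zero at $s=1/3$ while $W$ is still positive, and there is no soliton.

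Each case persists for large $a$.
The condition $3/4<\sigma<1$ is (\ref{slow}), and evaluating $\eta$ at $s_*$ gives (\ref{slowamp}).
This proves Result 5.

\end{document}
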